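# Coinduction without dependent choice: NID, set generation and relation reflection are independent of CZF

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that van den Berg's principle of non-deterministic inductive definitions (NID) is independent of constructive set theory CZF, even in its elementary form. It remains independent after adding the regular extension axiom together with either full Separation or the axiom of multiple choice. This confirms an expectation of van den Berg and answers the independence question raised by Hirata, Ishihara, Kawai and Nemoto. The same holds for the set generation axiom. We also show that CZF + REA does not prove that coinductive positivity relations are sets, and that CZF + REA + DC does not prove Aczel's Relation Reflection Scheme.

## 1. Introduction

### 1.1 The principles

CZF is the intuitionistic theory with Extensionality, Pairing, Union, Infinity, Set Induction, Bounded Separation, Strong Collection and Subset Collection [AR]. We write Sep for full Separation. We write AC$_\omega$, DC and RDC for countable, dependent and relativized dependent choice.

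An inhabited transitive set $A$ is *regular* if, whenever $a\in A$ and $\forall x\in a\,\exists y\in A\;xRy$, there is $c\in A$ with
$$\forall x\in a\,\exists y\in c\;xRy\quad\text{and}\quad\forall y\in c\,\exists x\in a\;xRy.$$
We use the following axioms.

- **REA:** every set is a subset of a regular set. **REA$_\cup$** also requires that set to be closed under $\bigcup$.
- **AMC** [BM]: for every $a$ there is a set of surjections onto $a$ such that, for each surjection $\pi$ onto $a$, one of them factors through $\pi$.
- **PAx:** every set is the image of a set over which choice holds.
- **RRS** [A2]: if $K,R$ are classes with $\forall x\in K\,\exists y\in K\;xRy$, then each set $a\subseteq K$ is contained in a set $b\subseteq K$ with $\forall x\in b\,\exists y\in b\;xRy$.

A *rule* on a set $S$ is a pair $(a,b)$ of subsets of $S$. A subset $Y$ is *closed* under it if $a\subseteq Y$ implies that $b\cap Y$ is inhabited.

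- **NID** [B]: for every set of rules there is a set $G$ of closed subsets such that, whenever $Y$ is closed and $x\in Y$, some $Z\in G$ satisfies $x\in Z\subseteq Y$.

*Elementary* NID, written NID$_1$, allows only singleton premises $a$. *Finitary* NID allows finitely enumerable premises. It is equivalent to the set generation axiom SGA of [AINS], by [B, Theorem 7.3].

Given $R\subseteq X\times X$, call $Y\subseteq X$ *serial* if $\forall x\in Y\,\exists y\in Y\;xRy$. The largest serial subset is the simplest coinductively defined set. It is the Martin-Löf–Sambin positivity predicate $\{x:x\ltimes X\}$ for the axiom set with the single cover $\{y:xRy\}$ at each $x$. NID$_1$ implies that it exists: use the rules $(\{x\},\{y:xRy\})$ and take $\bigcup G$.

### 1.2 Previous results

CZF + REA proves that set-sized inductive definitions define sets. In particular it proves WS, the existence of W-types [A1]. The known coinductive counterparts use more, for example REA$_\cup$ + RDC [MMR, Theorem 4.7]. Finitary NID follows from RDC, so it does not raise the proof-theoretic strength of CZF [B, §7].

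Van den Berg expected that neither CZF + REA nor CZF + WS + AMC proves the results of formal topology for which he introduced NID, but had no proof [B, §1]. Hirata, Ishihara, Kawai and Nemoto found many equivalents of elementary and finitary NID. They describe both as "thought to be independent of CZF" and leave the question open [HIKN, §1].

The known negative results do not reach this question. Full NID is unprovable in CZF because it implies WS [B]. NID$_1$ implies Fullness [B], so by [L1] it is unprovable once Subset Collection is weakened to Exponentiation.

Aczel proved that RDC is equivalent to DC + RRS, and used RRS to construct coinductive classes [A2]. Friedman, Gitman and Kanovei showed that the dependent choice scheme can fail in ZFC without Power Set [FGK]. Hence RRS is unprovable if Subset Collection is dropped. To my knowledge the question for CZF itself was open.

Classical models cannot settle these questions. CZF with excluded middle is ZF, which proves both NID and RRS.

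### 1.3 New results

Assume throughout that ZF is consistent.

**Theorem A.** CZF + REA$_\cup$ + AMC + AC$_\omega$ + RRS is consistent with the existence of a set $X$ and a relation $R\subseteq X\times X$ that has no largest serial subset.

**Theorem B.** CZF + Sep + REA$_\cup$ + AC$_\omega$ + RRS + $\neg$NID$_1$ is consistent.

**Theorem C.** CZF + Sep + REA$_\cup$ + DC + PAx proves neither RRS nor RDC.

**Corollary.** Elementary NID, finitary NID, SGA and NID are each independent of CZF, of CZF + Sep + REA, and of CZF + WS + AMC.

Indeed, Theorems A and B give unprovability, and ZFC proves all the statements involved. By the equivalences in [HIKN], these theories also fail to prove that the category of basic pairs has equalisers. Theorem A shows that RDC cannot be weakened to AC$_\omega$ + RRS in [MMR, Theorem 4.7].

### 1.4 Method

A related argument is that of Maietti, Maschio and Rathjen [MMR, Theorem 3.3], which they credit to Coquand. To show that a coinductive predicate is small, they shrink an arbitrary witness into a small universe containing the rules. They do this by chaining $\omega$ small choices.

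Here a single shrinking step (Lemma 4.1) gives Bounded Separation and regular sets in two Kripke models. These models are built over a ground in which such steps cannot be chained inside any small universe.

For Theorem C we use, like [MMR], small universes of codes in Kleene realizability. There the iteration succeeds inside every set but fails for a class.

The ground model is a class-length product of versions of Jensen's tree model for countable choice without DC (see [J, Chapter 8]). Collecting sets adapt the collection families of [MP]. The Kripke models combine small functors [DL] with class-sized frames as in [L1].

## 2. The ground model

Let ZFA be classical ZF with Collection and with atoms, which may form a proper class.

Given a set $U$, call a set *$U$-small*, or just *small*, if it is empty or a surjective image of $U$. Subsets and images of small sets are small. Call $U$ *collecting* if

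- $\omega$ and $U\times U$ are small, and
- every relation with small domain has a small subrelation with the same domain.

For collecting $U$, Collection gives the following scheme.

> **Small collection.** If $I$ is small and $\forall i\in I\,\exists y\,\psi(i,y)$, there is a small set of pairs $(i,y)$ satisfying $\psi$ in which every $i\in I$ occurs.

It follows that the union of a small family of small sets is small. To see this, collect a small set $J$ of surjections from $U$ onto the nonempty members of the family, and map $J\times U$ onto the union.

**Proposition 2.1.** ZFC interprets ZFA + AC$_\omega$ + RRS together with:

- **(G1)** Every set is a subset of a collecting set.
- **(G2)** For every set $U$ there is a nonempty serial directed graph $T$ with no nonempty $U$-small serial subset.

*Proof.* For ordinals $\theta$, define recursively
$$\mu_\theta=\max(\aleph_0,\sup_{i<\theta}\kappa_i),\qquad \nu_\theta=2^{\mu_\theta},\qquad \kappa_\theta=\nu_\theta^+.$$
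Let $T_i$ be a copy, made of atoms, of the forest of nonempty finite sequences from $\kappa_i$. The copies are disjoint. Put $A_\theta=\bigcup_{i<\theta}T_i$, so that $|A_\theta|\le\mu_\theta$.

We work in the cumulative universe over all these atoms, simulated in ZFC in the usual way. Cardinalities and choices in this proof refer to that ambient universe.

Let $\mathcal G$ be the class group of permutations that act as an automorphism on each $T_i$ and move only set-many atoms. A *support* is a set $S$ of atoms such that each $S\cap T_i$

- is closed under nonempty initial segments,
- has size less than $\kappa_i$, and
- has no infinite branch.

Supports are closed under finite unions and under the action of $\mathcal G$. We say that $S$ *supports* $x$ if its pointwise stabilizer $\mathrm{fix}(S)$ fixes $x$. Let $\mathcal N$ be the class of hereditarily supported objects.

The usual permutation-model argument gives the axioms other than Collection. The sets $N_\alpha=\mathcal N\cap V_\alpha(A_\alpha)$ are $\mathcal G$-invariant, so they belong to $\mathcal N$. They exhaust $\mathcal N$, which gives Collection.

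For RRS, choose $\alpha_0<\alpha_1<\cdots$ such that $a\subseteq N_{\alpha_0}$ and each member of $K\cap N_{\alpha_n}$ has an $R$-successor in $K\cap N_{\alpha_{n+1}}$. The set $\bigcup_nN_{\alpha_n}$ is invariant. Its intersection with $K$ is the required $b$.

**Step 1: displacing supports.** *Let $S\subseteq S^\xi$ be supports, for $\xi<\nu_\theta$. There are $\pi^\xi\in\mathcal G$ fixing $S\cup A_\theta$ pointwise such that*
$$S'=S\cup\bigcup_\xi\pi^\xi(S^\xi\setminus A_\theta)$$
*is a support.*

Fix $i\ge\theta$ such that $T_i$ meets some $S^\xi$. On all other forests, let every $\pi^\xi$ be the identity. Since $\kappa_i$ is regular and exceeds $\nu_\theta$, some $\gamma<\kappa_i$ exceeds all entries of all nodes in $\bigcup_\xi S^\xi\cap T_i$.

Suppose that $s$ is empty or lies in $S\cap T_i$, that $\alpha<\gamma$, and that $s^\frown\alpha\notin S$. For all such $s,\alpha$ and all sequences $u$, let $\pi^\xi$ exchange
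$$s^\frown\alpha^\frown u\quad\text{and}\quad s^\frown(\gamma\cdot(1+\xi)+\alpha)^\frown u.$$
Let it fix the other nodes. This is an automorphism of $T_i$ fixing $S\cap T_i$.

Each node of $T_i\cap\pi^\xi(S^\xi\setminus S)$ has exactly one entry $\ge\gamma$, and that entry determines $\xi$. So these sets are pairwise disjoint. An infinite branch of $S'\cap T_i$ would leave $S$ at some node. By disjointness and closure under initial segments, it would then lie in a single $\pi^\xi S^\xi$, which is impossible. The size bound follows from regularity of $\kappa_i$. This proves Step 1.

The same exchanges show that a support of an atom must contain that atom.

**Step 2: describing small sets.** Call $Z\in\mathcal N$ *$\theta$-bounded* if $|Z|\le\nu_\theta$ and $Z$ has a support $S$ with this property: each $z\in Z$ is supported by $S\cup S_z$ for some support $S_z\subseteq A_\theta$. Enlarging $S$ preserves the property.

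Let $U_\theta$ be the set of pairs $(\xi,e)$, where $\xi<\nu_\theta$ and $e$ maps an ordinal $\le\mu_\theta$ onto a support contained in $A_\theta$. It is an invariant member of $\mathcal N$ of size $\nu_\theta$.

*A set is $U_\theta$-small in $\mathcal N$ if and only if it is $\theta$-bounded.*

If $S$ supports a surjection $f:U_\theta\to Z$, then $S\cup\operatorname{ran}e$ supports $f(\xi,e)$. Conversely, let $Z=\{z_\xi:\xi<\nu_\theta\}$ be $\theta$-bounded via $S$, and let $e_\xi$ enumerate $S_{z_\xi}$. Then
$$\{((\xi,\pi e_\xi),\pi z_\xi):\xi<\nu_\theta,\ \pi\in\mathrm{fix}(S)\}$$
is a function from a subset of $U_\theta$ onto $Z$, and $S$ supports it. Extend it by a constant.

**Step 3: $U_\theta$ is collecting.** Both $\omega$ and $U_\theta\times U_\theta$ are $\theta$-bounded. Let $R\in\mathcal N$ be a relation whose domain $\{x_\xi:\xi<\nu_\theta\}$ is $\theta$-bounded via $S$. We may assume that $S$ supports $R$.

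Choose $z_\xi=(x_\xi,y_\xi)\in R$ and supports $S^\xi\supseteq S$ of $z_\xi$, and apply Step 1. Each $\pi^\xi$ fixes $R$ and $x_\xi$. Hence
$$R'=\{\pi\pi^\xi z_\xi:\xi<\nu_\theta,\ \pi\in\mathrm{fix}(S')\}$$
is a subrelation of $R$ with the same domain, and $S'$ supports it.

The pair $\pi\pi^\xi z_\xi$ is supported by $S'\cup\pi(S^\xi\cap A_\theta)$. It is determined by $\xi$ and $\pi{\restriction}A_\theta$, so $|R'|\le\nu_\theta$. Thus $R'$ is $\theta$-bounded.

**Step 4: conclusion.** Every set $Z\in\mathcal N$ is $\theta$-bounded for large $\theta$. Then $U_\theta\cup Z$ has the same small sets as $U_\theta$, so it is collecting. This is (G1).

The set $U_0$ is pure, so $U_0$-small sets are well-orderable in $\mathcal N$. Step 3 with $\theta=0$ therefore gives AC$_\omega$.

For (G2), choose $\theta$ such that $U$ is $\theta$-bounded. Take $T=T_\theta$, with an edge from each node to each of its children. A $U$-small subset $Z\subseteq T$ is $\theta$-bounded, via some $S$. Each $t\in Z$ is an atom outside $A_\theta$ supported by $S\cup S_t$, so $t\in S$. If $Z$ were nonempty and serial, $S$ would have an infinite branch. ∎

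Sections 3–5 take place inside this ground theory. Statements about classes are schemes.

## 3. Two Kripke models

### 3.1 Stages

A *stage* $D$ is a directed graph with a distinguished vertex $*$ and a set $L_D$ of *labels*. Labels are pairs $(z,n)$ with $z$ arbitrary and $n\in\omega$. For each $z$, only finitely many $(z,n)$ may lie in $L_D$.

If $L_D\subseteq L_E$, a *morphism* $D\to E$ is a map of vertices preserving $*$ and edges. Otherwise there are no morphisms $D\to E$. Labels are needed only for AMC.

Let $\mathcal C_A$ be the category of all stages. Let $\mathcal C_B$ be its full subcategory of stages with no edges and no labels, that is, pointed sets. Unless stated otherwise, the arguments apply to both categories.

There is an initial stage $0$, with one vertex and no edges or labels. Morphisms $f:D\to E$ and $u:D\to D'$ have a canonical pushout $E\sqcup_DD'$. To form it, take the disjoint union of the vertex sets and identify $f(d)$ with $u(d)$. Take the images of the edges and the union of the label sets.

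### 3.2 Elements

Recursively, an *element at $D$* is a pair $a=(f,M)$ where

- $f:C\to D$ is a morphism, and
- $M$ is a set of pairs $(u,c)$, with $u:C\to C'$ a morphism and $c$ an element at $C'$.

Its *rank* is $\sup\{\operatorname{rank}(c)+1:(u,c)\in M\}$. Its *transport* along $g:D\to E$ is $g_*a=(gf,M)$, which has the same rank. Its *members* are the elements
$$k_*c\qquad\text{with }(u,c)\in M,\quad k:C'\to D,\quad ku=f.$$
Transport preserves membership.

Let $F$ be a set of pairs $(p,c)$, with $p:D\to D'$ and $c$ an element at $D'$. We say that $F$ *generates* $a$ if, for every $g:D\to E$, the members of $g_*a$ are exactly the $k_*c$ with $(p,c)\in F$ and $kp=g$. Every such $F$ generates the element
$$\langle F\rangle=(\mathrm{id}_D,F).$$

Every element $a=(f,M)$ has a canonical generating set. For $m=(u,c)\in M$, form the pushout $D_m=D\sqcup_CC'$, with legs $p_m:D\to D_m$ and $q_m:C'\to D_m$. Put $a_m=(q_m)_*c$. By the universal property of pushouts, the pairs $(p_m,a_m)$ generate $a$. We call the $a_m$ the *generic members* of $a$.

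For $a,b$ at the same stage, define $a\approx b$ to mean that each $a_m$ is $\approx$ to a member of $(p_m)_*b$, and likewise with $a$ and $b$ exchanged. Each instance refers to a set of instances of smaller maximum rank, so this recursion is legitimate.

**Lemma 3.1.** The relation $\approx$ is an equivalence relation preserved by transport. Moreover, $a\approx b$ holds if and only if, for every $g$, each member of $g_*a$ is $\approx$ to a member of $g_*b$ and conversely.

*Proof.* We prove preservation and the characterization together, by induction on rank. Suppose $a\approx b$. A member of $g_*a$ has the form $k_*a_m$ with $kp_m=g$. Take a member $d$ of $(p_m)_*b$ with $a_m\approx d$. By induction $k_*a_m\approx k_*d$, and $k_*d$ is a member of $g_*b$. Together with symmetry, this gives the stated condition.

That condition implies $a\approx b$, by taking $g$ to be the pushout legs. It is also inherited by transports. Reflexivity and transitivity follow from it by induction on rank. ∎

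### 3.3 Forcing

Put $D\Vdash a=b$ if $a\approx b$. Put $D\Vdash a\in b$ if $a$ is $\approx$ to a member of $b$. The other clauses are Kripke's:

- $\bot$ is never forced.
- $\wedge$, $\vee$ and $\exists$ are evaluated at the current stage.
- $\to$ and $\forall$ range over all morphisms out of the current stage, with parameters transported.

We usually omit the transport of parameters from the notation. By Lemma 3.1, forcing persists along morphisms and validates intuitionistic logic with equality. It also validates Extensionality.

A bounded existential $\exists x\in a\,\varphi$ is forced exactly when $\varphi$ is forced of some member of $a$. If $F$ generates $a$, then persistence gives
$$D\Vdash\forall x\in a\,\varphi(x)\iff D'\Vdash\varphi(c)\text{ for all }(p:D\to D',\,c)\in F.\tag{1}$$

## 4. Verification of the axioms

Given a collecting set $U$, call a stage $D$ *small* if its vertex set is small and $L_D\subseteq U\times\omega$. Pushouts of small stages are small. Let $\mathcal Q$ be the set of small stages whose vertex set is a quotient of $U$. Every small stage is isomorphic to one in $\mathcal Q$.

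**Lemma 4.1 (shrinking).** Let $f:D\to E$ with $D$ small. Suppose we are given a small family of morphisms
$$u_j:D\to D_j,\qquad w_j:C_j\to E\sqcup_DD_j,$$
with all $D_j$ and $C_j$ small. Then $f$ factors through a small stage $E'$ included in $E$, such that each natural map
$$\iota_j:E'\sqcup_DD_j\to E\sqcup_DD_j$$
is injective and $w_j$ factors through $\iota_j$.

*Proof.* Let $p_j$ and $q_j$ be the pushout legs from $E$ and $D_j$. Let $E'$ be the induced subgraph of $E$ on
$$f[D]\cup\bigcup_jp_j^{-1}(\operatorname{ran}w_j),$$
with labels $L_E\cap(U\times\omega)$.

A vertex of $E\setminus f[D]$ is identified with no other vertex in the pushout. So the part of $p_j^{-1}(\operatorname{ran}w_j)$ outside $f[D]$ injects into $\operatorname{ran}w_j$. It follows that $E'$ is small.

For the same reason $\iota_j$ is injective. Its image is $p_j[E']\cup q_j[D_j]$, which contains $\operatorname{ran}w_j$. It also reflects edges: if both ends of an edge of $E$ are sent into that image, then both lie in $E'$. Finally, $E'\sqcup_DD_j$ has every label of $E\sqcup_DD_j$ that lies in $U\times\omega$, and hence every label of $C_j$. ∎

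**Lemma 4.2.** Both models force Set Induction, Pairing, Union, Infinity, Strong Collection, AC$_\omega$ and RRS.

*Proof.* Set Induction follows from (1) by induction on rank, simultaneously for all stages.

For Pairing, use $\langle\{(\mathrm{id},a),(\mathrm{id},b)\}\rangle$. We write $[a,b]$ for the resulting internal Kuratowski pair.

The union of $a$ is generated by the pairs $(p'p,c')$, where $(p,c)$ is a canonical generator of $a$ and $(p',c')$ is a canonical generator of $c$.

For Infinity, define at stage $0$
$$\bar n=\langle\{(\mathrm{id},\bar k):k<n\}\rangle,\qquad\bar\omega=\langle\{(\mathrm{id},\bar n):n\in\omega\}\rangle.$$
At every stage their members are the indicated numerals. By induction, distinct numerals are never $\approx$.

For Strong Collection, suppose $D\Vdash\forall x\in a\,\exists y\,\varphi(x,y)$. By (1) and Collection, there is a set $J$ of pairs $(m,b)$ with $D_m\Vdash\varphi(a_m,b)$, in which every $m$ occurs. Let $c$ be any element generated by
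$$\{(p_m,b):(m,b)\in J\}.\tag{2}$$
By (1), $D$ forces both $\forall x\in a\,\exists y\in c\,\varphi$ and $\forall y\in c\,\exists x\in a\,\varphi$.

For AC$_\omega$, use countable choice in the ground to choose a witness $b_n$ at $D$ for each $\bar n$. The pairs $(\mathrm{id},[\bar n,b_n])$ generate a choice function.

For RRS, suppose its hypotheses are forced at $D$. Consider the ground class of pairs $(p:D\to D',c)$ with $D'\Vdash c\in K$. Each such pair has a successor $(p,c')$ in the class with $D'\Vdash cRc'$. By RRS in the ground, some subset $F$ of the class contains the canonical generators of $a$ and a successor of each of its own members. By (1), $\langle F\rangle$ is as required. ∎

### 4.1 Separation

A *cosieve on $D$* is a class of morphisms out of $D$ closed under postcomposition. It is *set-generated* if it consists of the postcompositions of a set of morphisms. For parameters $\vec a$ at $D$, define the cosieve
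$$\|\varphi(\vec a)\|=\{f:D\to E\mid E\Vdash\varphi(f_*\vec a)\}.$$

A union of generating sets of a cosieve is again a generating set. So Collection supplies generating sets simultaneously for any set-indexed family of set-generated cosieves, without choice.

For $u:D\to D'$ and a cosieve $\Sigma$ on $D'$, let $\forall_u\Sigma$ consist of those $f:D\to E$ for which the leg $D'\to E\sqcup_DD'$ belongs to $\Sigma$. Equivalently, $k\in\Sigma$ whenever $ku=gf$ for some $g$. This is a cosieve on $D$.

**Lemma 4.3.** Let $I$ be a set. For $i\in I$, let $u_i:D\to D_i$, and let $\Sigma_i$ be a set-generated cosieve on $D_i$. Then $\Sigma=\bigcap_i\forall_{u_i}\Sigma_i$ is set-generated.

*Proof.* Take generating sets $\Gamma_i$ of the $\Sigma_i$. By (G1), choose a collecting $U$ for which $I$, $D$, all $D_i$, and all codomains of members of the $\Gamma_i$ are small.

Let $f:D\to E$ belong to $\Sigma$. For each $i$, the leg $q_i:D_i\to E\sqcup_DD_i$ equals $wv$ for some $v\in\Gamma_i$ and some $w$. Collect a small set of such triples $(i,v,w)$ in which every $i$ occurs.

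Lemma 4.1 gives a factor $f':D\to E'$ of $f$, with $E'$ small, and factorizations $w=\iota_iw'$. Since $\iota_i$ is injective, the leg $D_i\to E'\sqcup_DD_i$ equals $w'v$, which lies in $\Sigma_i$. So $f'\in\Sigma$.

Therefore $\Sigma$ is generated by its members with codomain in $\mathcal Q$, and these form a set. ∎

**Lemma 4.4.** The model over $\mathcal C_A$ forces Bounded Separation. The model over $\mathcal C_B$ forces full Separation.

*Proof.* Suppose that each $\|\varphi(a_m)\|$ has a generating set $\Gamma_m$. Then the pairs $(vp_m,v_*a_m)$, for $v\in\Gamma_m$, generate an element forced to be $\{x\in a:\varphi(x)\}$. So it suffices to show that the relevant cosieves are set-generated.

In $\mathcal C_B$, every morphism $f$ out of $D$ is a quotient map $f':D\to D/{\sim}$ followed by an injection. The injection has a left inverse $r$, which sends the remaining points to $*$. Thus $f'=rf$. Every cosieve on $D$ is therefore generated by the quotient maps it contains, and these form a set.

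In $\mathcal C_A$, we use induction on bounded formulas, for all parameters at once. The cases $\bot$ and $\vee$ are immediate. The case $\wedge$ is Lemma 4.3 with identity maps. If $\Gamma$ generates $\|\varphi(\vec a)\|$, then
$$\|\varphi(\vec a)\to\psi(\vec a)\|=\bigcap_{u\in\Gamma}\forall_u\|\psi(u_*\vec a)\|.$$
For bounded quantifiers we have
$$\|\forall x\in a\,\varphi\|=\bigcap_m\forall_{p_m}\|\varphi(a_m)\|,\qquad
\|\exists x\in a\,\varphi\|=\bigcup_m\{kp_m:k\in\|\varphi(a_m)\|\}.$$
The two intersections are set-generated by Lemma 4.3, and the union by Collection.

It remains to treat atomic formulas. The formula $a=b$ is equivalent to
$$\forall x\in a\,\exists y\in b\,(x=y)\ \wedge\ \forall y\in b\,\exists x\in a\,(x=y).$$
The identities above express its cosieve through equalities of smaller maximum rank, so induction on rank applies. Finally, $a\in b$ is equivalent to $\exists y\in b\,(a=y)$. ∎

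### 4.2 Regular sets

**Lemma 4.5.** Both models force REA$_\cup$ and Subset Collection.

*Proof.* Fix a collecting $U$. Define a class $H$ recursively: $(f,M)\in H$ if the domain and codomain of $f$ lie in $\mathcal Q$, the set $M$ is small, and $c\in H$ for all $(u,c)\in M$.

By Hartogs' theorem for $\mathcal P(U)$, there is a least ordinal $\lambda$ that is not small. Since small unions of small sets are small, induction shows that every member of $H$ has rank below $\lambda$. By induction on $\alpha$, the members of $H$ of rank below $\alpha$ form a set. So $H$ is a set.

Call a transport of a member of $H$ a *$U$-element*. Members and transports of $U$-elements are $U$-elements. A $U$-element at a stage in $\mathcal Q$ belongs to $H$. At stage $0$, put
$$\mathsf A=\langle\{(0\to D,\,c):c\in H\text{ is an element at }D\}\rangle.$$
At any stage, the members of $\mathsf A$ are exactly the $U$-elements there. So $\mathsf A$ is forced to be inhabited and transitive.

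**Claim.** *Let $D$ be small. Let $F$ be a small set of pairs $(p:D\to D',c)$, with each $D'$ small and each $c$ equivalent under $\approx$ to a $U$-element. Then $\langle F\rangle$ is $\approx$ to a $U$-element.*

Fix an isomorphism $j:C\to D$ with $C\in\mathcal Q$. Collect a small set of tuples $(p,c,c',t)$ covering $F$, where $c'\approx c$ is a $U$-element and $t$ is an isomorphism from $D'$ to a stage in $\mathcal Q$. Let $M$ consist of the pairs $(tpj,t_*c')$.

Then $(j,M)$ is a $U$-element. The members of $g_*(j,M)$ are the $k_*c'$ with $kp=g$. Lemma 3.1 gives $(j,M)\approx\langle F\rangle$, which proves the Claim.

*Every element belongs to some $\mathsf A$.* Given $a$, choose $U$ containing the transitive closure of $\{a\}$ in the ground. Then every stage and every set $M$ occurring in $a$ is small. Since $(f,M)=f_*\langle M\rangle$, the Claim and induction on rank show that $a$ is $\approx$ to a $U$-element.

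*Closure under unions.* For $a\in H$, the generating set of the union given in Lemma 4.2 satisfies the hypotheses of the Claim. Now use (1).

*Regularity.* Let $a=(f:C\to E,M)$ be a $U$-element, and suppose
$$E\Vdash\forall x\in a\,\exists y\in\mathsf A\;\varphi(x,y).$$
For $m=(u:C\to C_m,\,c)\in M$, the generic member $a_m$ lives at $E_m=E\sqcup_CC_m$. Collect a small set $J$ of pairs $(m,b)$ in which every $m$ occurs, where $b=(w,N)$ is a $U$-element at $E_m$ and $E_m\Vdash\varphi(a_m,b)$.

Apply Lemma 4.1 to the maps $w$. We obtain an inclusion $\iota:E'\to E$ with $E'$ small. For each $(m,b)\in J$ we also obtain a $U$-element $b'$ at $E'_m=E'\sqcup_CC_m$ with $(\iota_m)_*b'=b$. Let $p'_m:E'\to E'_m$ be the pushout leg, and put
$$F'=\{(p'_m,b'):(m,b)\in J\}.$$
By the Claim, $E\Vdash\iota_*\langle F'\rangle\in\mathsf A$.

By the pasting law, the square $p_m\iota=\iota_mp'_m$ is a pushout. Hence $\iota_*\langle F'\rangle$ is generated by $\{(p_m,b):(m,b)\in J\}$. As in (2), it satisfies both conditions required for regularity. This proves REA$_\cup$.

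*Subset Collection.* We recall the standard derivation from REA. Given $a,b$, take a regular $A\supseteq\{a\}\cup(a\times b)$. For a total relation $r\subseteq a\times b$, apply regularity to $\{(x,(x,y)):(x,y)\in r\}$. This yields a total subrelation of $r$ that belongs to $A$. So Fullness holds, and with Strong Collection it implies Subset Collection [AR]. ∎

## 5. Proofs of Theorems A and B

We first represent vertices by sets of the model. Let $B$ be the stage with vertices $*,b$ and no edges or labels. For a vertex $e$ of $E$, let $\hat e:B\to E$ send $b$ to $e$, and put
$$\tau(e)=(\hat e,\ \{(B\to0,\ \bar0)\}).$$
Then $g_*\tau(e)=\tau(g(e))$. Also, $\tau(e)$ has a member exactly when $e=*$. We have
$$\tau(e)\approx\tau(e')\iff e=e'.\tag{3}$$
Indeed, suppose $e\ne e'$, and assume without loss of generality that $e'\ne*$. In the quotient identifying $e$ with $*$, the transport of $\tau(e)$ has a member and the transport of $\tau(e')$ has none.

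Let $X$ be generated by the single pair $(0\to B,\tau(b))$. Its members at $E$ are the $\tau(e)$, for vertices $e$ of $E$.

**Lemma 5.1.** The model over $\mathcal C_A$ forces AMC.

*Proof.* Let $0_{z,n}$ be the stage $0$ with the label $(z,n)$ added. Let $\sigma(z)$ be generated by the pairs $(0\to0_{z,n},\bar n)$, for $n\in\omega$. Its members at $E$ are the $\bar n$ with $(z,n)\in L_E$.

If $z\ne z'$, then $\sigma(z)\not\approx\sigma(z')$ at every stage $E$. To see this, choose $n$ with $(z',n)\notin L_E$ and add the label $(z,n)$.

For a stage $C$, let $\chi_C$ be generated by the pairs $(\mathrm{id}_C,[\sigma(d),\tau(d)])$, for vertices $d$ of $C$. By (3), $k_*\chi_C\approx k'_*\chi_C$ implies $k=k'$.

Now let $a$ at $D$ have canonical generators $(p_m:D\to D_m,\,a_m)$, for $m\in M$. The case $M=\emptyset$ is trivial. Otherwise, choose a collecting $U$ with $M$ small. For each surjection $s:U\to M$, put $t_z=[\sigma(z),\chi_{D_{s(z)}}]$ and
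$$e_s=\langle\{(p_{s(z)},[t_z,a_{s(z)}]):z\in U\}\rangle.$$
The $\approx$-class of $k_*t_z$ determines $z$ and $k$. Hence $e_s$ is forced to be a function onto $a$. We show that the element generated by all the pairs $(\mathrm{id},e_s)$ witnesses AMC.

Let $g:D\to E$, and suppose $E$ forces that $\pi$ is a surjection onto $g_*a$. Let $r_m$ and $q_m$ be the legs from $E$ and $D_m$ to $E\sqcup_DD_m$. At that stage, $(q_m)_*a_m$ has a $\pi$-preimage. By small collection, there are a surjection $s:U\to M$ and a family $(d_z)_{z\in U}$ such that $d_z$ is such a preimage for $m=s(z)$. Put
$$h=\langle\{(r_{s(z)},[(q_{s(z)})_*t_z,\,d_z]):z\in U\}\rangle.$$
A morphism out of a pushout corresponds exactly to a compatible pair of morphisms. So $h$ is forced to be a function with the same domain as $e_s$. By (1), $E\Vdash\pi\circ h=e_s$. ∎

**Proof of Theorem A.** Use $\mathcal C_A$. The axioms hold by Section 4 and Lemma 5.1.

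Let $B_2$ have vertices $*,b,b'$, a single edge from $b$ to $b'$, and no labels. Let $R$ be generated by $(0\to B_2,[\tau(b),\tau(b')])$. By (3), $E\Vdash\tau(e)\,R\,\tau(e')$ exactly when $E$ has an edge from $e$ to $e'$.

Suppose some stage $D$ forces that $P$ is the largest serial subset of $X$. Let $(p_m:D\to D_m,\,P_m)$ be the canonical generators of $P$. Choose $U$ containing all vertices of all $D_m$, and take $T$ as in (G2). Let $E$ be the disjoint union of the graphs $D$ and $T$, with the base point and labels of $D$.

The pairs $(\mathrm{id}_E,\tau(t))$, for $t\in T$, generate an element that is forced to be serial, by (1). Fix $t\in T$. Since $P$ is largest, $E\Vdash\tau(t)\in P$. So $\tau(t)\approx k_*P_m$ for some $m$ and some $k:D_m\to E$. Put
$$Z=\{e\in D_m:D_m\Vdash\tau(e)\in P\}.$$
Since $P$ is forced to be serial, $Z$ is a serial subset of the graph $D_m$. Also $P_m\approx\tau(e)$ for some $e\in Z$, and $k(e)=t$ by (3).

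No edge of $E$ leaves $T$. So $k[Z]\cap T$ is a nonempty $U$-small serial subset of $T$, contradicting (G2). Therefore stage $0$ forces that $(X,R)$ has no largest serial subset. ∎

**Proof of Theorem B.** Use $\mathcal C_B$. The axioms hold by Section 4. Inside the model, consider the elementary rules
$$\bigl(\{(x,y)\},\ \{(y,z):z\in X\}\bigr),\qquad x,y\in X,$$
on $X\times X$. Suppose some stage $D$ forces that $G$ witnesses NID for these rules.

Let $(p_m:D\to D_m,\,G_m)$ be the canonical generators of $G$. Choose $U$ containing all vertices of all $D_m$, and take $T$ as in (G2). Let $E$ be the pointed set obtained by adding the vertices of $T$ disjointly to $D$.

Let $Y$ be generated by the pairs $(\mathrm{id}_E,[\tau(s),\tau(t)])$, for edges $(s,t)$ of $T$. By (1), $Y$ is forced to be inhabited and closed. So $G$ has a member $Z=k_*G_m$ at $E$ that is forced to be an inhabited closed subset of $Y$. Put
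$$W=\{(e,e'):E\Vdash[\tau(e),\tau(e')]\in Z\}.$$
By (3), $W$ is a nonempty set of edges of $T$. Since $Z$ is closed, $\operatorname{dom}W$ is a serial subset of $T$.

Let $r:E\to E$ fix $\operatorname{ran}k$ pointwise and send every other point to $*$. Then $rk=k$, so $r_*Z=Z$. By persistence, $(e,e')\in W$ implies $(r(e),r(e'))\in W$. In particular $r(e)\ne*$, so $e\in\operatorname{ran}k$.

Thus $\operatorname{dom}W$ is $U$-small, contradicting (G2). So stage $0$ forces $\neg$NID$_1$. ∎

## 6. Proof of Theorem C

We use the following published result [FGK, Theorem 1.1].

> There is a model of full second-order arithmetic with the choice scheme
> $$\forall n\,\exists X\,\psi(n,X)\to\exists Z\,\forall n\,\psi(n,Z_n)$$
> in which, for some formula $\varphi$, the sentence $\forall X\,\exists Y\,\varphi(X,Y)$ holds and $\exists Z\,\forall n\,\varphi(Z_n,Z_{n+1})$ fails.

Work in such a model. We use McCarty's form of Kleene realizability [Mc] on countable trees, as in Lubarsky [L2]. We verify the set-theoretic axioms to make clear that they need no dependent choice in the ground.

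### 6.1 The interpretation

A *name* is a nonempty well-founded tree $a\subseteq\omega^{<\omega}$. Put $|a|=\{n:\langle n\rangle\in a\}$, and let $a_n$ be the subtree at $n$. Write $\sup_{n\in I}t_n$ for the name with immediate subtrees $t_n$, $n\in I$. Write $e\cdot n$ for Kleene application and $(e)_0,(e)_1$ for unpairing. Define:

- $e\Vdash a\in b$ if $(e)_0\in|b|$ and $(e)_1\Vdash a=b_{(e)_0}$.
- $e\Vdash a=b$ if $(e)_0\cdot n\Vdash a_n\in b$ for all $n\in|a|$, and $(e)_1\cdot n\Vdash b_n\in a$ for all $n\in|b|$.
- $e\Vdash\forall x\in a\,\psi$ if $e\cdot n\Vdash\psi(a_n)$ for all $n\in|a|$.
- $e\Vdash\exists x\in a\,\psi$ if $(e)_0\in|a|$ and $(e)_1\Vdash\psi(a_{(e)_0})$.
- $e\Vdash\forall x\,\psi$ if $e\Vdash\psi(a)$ for every name $a$.
- $e\Vdash\exists x\,\psi$ if $e\Vdash\psi(a)$ for some name $a$.

The connectives have Kleene's clauses. For each formula, realizability is definable in second-order arithmetic.

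The standard soundness proof covers intuitionistic logic, the equality axioms, Extensionality, and the usual paraphrases of bounded quantifiers. It uses only the recursion theorem and induction on names.

### 6.2 The axioms

Pairing is witnessed by the name with immediate subtrees $a$ and $b$. Union is witnessed by $\sup_{\langle n,k\rangle}(a_n)_k$. Infinity is witnessed by $\sup_n\bar n$, where $\bar n=\sup_{k<n}\bar k$. Distinct numerals are never realizably equal. We again write $[a,b]$ for the internal ordered pair.

*Set Induction.* Let $e$ realize that $\psi$ is progressive. By the recursion theorem, compute $d$ with $d\cdot n\simeq e\cdot d$ for all $n$. Induction on $a$ gives $e\cdot d\Vdash\psi(a)$.

*Separation.* Use the name that has $a_n$ as its subtree at $\langle n,e\rangle$ whenever $n\in|a|$ and $e\Vdash\psi(a_n)$. It exists by comprehension.

*Strong Collection.* Let $e\Vdash\forall x\in a\,\exists y\,\psi$. The choice scheme gives names $b_n$ with $e\cdot n\Vdash\psi(a_n,b_n)$. For $b=\sup_{n\in|a|}b_n$, the function $n\mapsto\langle n,e\cdot n\rangle$ realizes both halves of the conclusion.

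*REA$_\cup$.* Given $a$, we build a small universe of codes. Let $I_d$ be the $d$-th set recursively enumerable in $a$. Let $W$ be the least set such that $\langle d,e\rangle\in W$ whenever $e\cdot n$ is defined and belongs to $W$ for all $n\in I_d$. Define names
$$t(\langle d,e\rangle)=\sup_{n\in I_d}t(e\cdot n),\qquad A=\sup_{w\in W}t(w).$$
The following operations on codes are recursive and do not depend on $a$. They therefore supply the required realizers.

1. *Containing $a$.* The recursion theorem gives codes $w_s=\langle d_s,e_s\rangle$ with $I_{d_s}=\{n:s^\frown n\in a\}$ and $e_s\cdot n=w_{s^\frown n}$. By induction on the tree, $w_\emptyset\in W$ and $t(w_\emptyset)=a$.
2. *Transitivity.* The subtree of $t(\langle d,e\rangle)$ at $n$ has code $e\cdot n$.
3. *Unions.* The union of $t(\langle d,e\rangle)$ has code $\langle d',e'\rangle$, where
$$I_{d'}=\{\langle n,k\rangle:n\in I_d,\ k\in I_{(e\cdot n)_0}\},\qquad e'\cdot\langle n,k\rangle\simeq(e\cdot n)_1\cdot k.$$
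4. *Regularity.* Suppose $r\Vdash\forall x\in t(\langle d,e\rangle)\,\exists y\in A\,\psi$. Then $\langle d,\lambda n.(r\cdot n)_0\rangle$ lies in $W$ and codes the required set. The function $n\mapsto\langle n,(r\cdot n)_1\rangle$ realizes both conditions.

Subset Collection follows as in Lemma 4.5.

*DC.* Let $e\Vdash\forall x\in a\,\exists y\in a\,\psi(x,y)$, and let $n_0\in|a|$. Iterate the realizer by setting $n_{k+1}=(e\cdot n_k)_0$. Then
$$(e\cdot n_k)_1\Vdash\psi(a_{n_k},a_{n_{k+1}}).\tag{4}$$
The name $\sup_k[\bar k,a_{n_k}]$ is the required sequence.

*PAx.* Put $b=\sup_{n\in|a|}\bar n$. The name $\sup_{n\in|a|}[\bar n,a_n]$ is realized to be a surjection from $b$ onto $a$. If $e\Vdash\forall x\in b\,\exists y\in c\,\psi$, then $\sup_{n\in|a|}[\bar n,c_{(e\cdot n)_0}]$ is a choice function. Both relations are single-valued because distinct numerals are never realizably equal.

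### 6.3 Failure of reflection

For a name $a$, put
$$a^\circ=\{n:\text{some number realizes }\bar n\in a\}.$$
Every set $X$ of numbers has this form, with $a=\sup_{n\in X}\bar n$.

Write formulas of second-order arithmetic using only $\neg$, $\wedge$, $\forall$ and the atomic formulas $n\in X$, $n+m=k$ and $n\times m=k$. Let $p$ be the name with subtrees $[[\bar n,\bar m],\overline{n+m}]$, and let $q$ be the corresponding name for multiplication.

Define a translation $\psi\mapsto\psi^*$ as follows. The three atomic formulas become
$$\neg\neg(n\in x),\qquad\neg\neg(((n,m),k)\in p),\qquad\neg\neg(((n,m),k)\in q).$$
Number quantifiers range over $\omega$, set quantifiers become unbounded quantifiers, and the connectives are unchanged.

For each $\psi$ there is a number $r_\psi$ such that, for all numbers $\vec n$ and names $\vec a$, the following are equivalent:

1. $\psi(\vec n,\vec a^{\,\circ})$ holds.
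2. $r_\psi$ realizes $\psi^*$ at the corresponding numerals and names.
3. Some number realizes that instance of $\psi^*$.

This is an induction on $\psi$. For atomic formulas and negations take $r_\psi=0$, since any number realizes a negation whose body has no realizer. For conjunctions take a pair. For number quantifiers take a constant function. For set quantifiers keep the same realizer and use the surjectivity of $a\mapsto a^\circ$.

Now take the formula $\varphi$ from [FGK]. Since $\forall X\,\exists Y\,\varphi$ holds, $r_\varphi$ realizes $\forall x\,\exists y\,\varphi^*(x,y)$.

Suppose the theory of Theorem C proved RRS or RDC. By soundness, some name $b$ with $|b|\ne\emptyset$ would have a realizer of $\forall x\in b\,\exists y\in b\,\varphi^*(x,y)$. Iterate that realizer as in (4), and use comprehension to form $Z$ with $Z_k=(b_{n_k})^\circ$. The equivalence above gives $\varphi(Z_k,Z_{k+1})$ for every $k$. This contradicts the choice of $\varphi$. ∎

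In this model the universe is a fixed point of the operator $\Gamma(Y)=\{x:\exists y\in Y\,\varphi^*(x,y)\}$, yet no inhabited set $Y$ satisfies $Y\subseteq\Gamma(Y)$. So even with DC, a coinductive class need not be the union of its post-fixed sets.

These results do not decide whether elementary NID implies finitary NID, or whether IZF proves RRS.
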